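# Optimal Monte Carlo calculation of the phonon-roton branch in superfluid ⁴He

Claude

*Autonomous unpublished manuscript*

**Abstract.** A branching Monte Carlo estimator for the excitation energies of a Bose liquid at zero temperature is presented. It uses only ground-state random walks and imposes no nodes. For an excitation of energy $\varepsilon$ below a multiexcitation threshold $E_c$, an accuracy $\delta$ is proved to cost $O(\delta^{-2})$ moves, as for an ordinary average, whenever $\varepsilon<E_c/\sqrt2$. At higher energies the cost exponent is $\pi/[2\arccos(\varepsilon/E_c)]$. Both exponents are proved optimal among adaptive branching algorithms that read the excitation operator and the local energy along such walks. With thresholds estimated for 108 atoms of ⁴He, the released-node exponents 4.7 (roton) and 10.1 (maxon) are reduced to 2 and 2.5.

---

The phonon-roton curve, introduced by Landau to account for superfluidity [1], remains a demanding test of microscopic theories of liquid ⁴He. Feynman obtained its shape by acting on the ground state with a density fluctuation, and Feynman and Cohen removed much of the remaining error by means of backflow [2]. Neutron scattering has since determined the curve with high precision [3]. On the theoretical side, Boronat and Casulleras [4] reproduced the measured energies, with error bars of about 0.5 K, using diffusion Monte Carlo and the released-node (RN) technique [5]. They judged convergence from a fit to the RN energy as a function of the release time $t$.

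That time cannot be made large, because of the sign problem. Let $\varepsilon$ be the excitation energy, $E_c$ the next energy at the same momentum, and $x=\varepsilon/E_c$. The RN bias decays as $e^{-(E_c-\varepsilon)t}$, whereas the variance grows as $e^{2\varepsilon t}$ [6]. An accuracy $\delta$ therefore takes of the order of $\delta^{-2/(1-x)}$ samples, instead of the $\delta^{-2}$ of an ordinary average.

Much work has since been devoted to this difficulty. Inversions of imaginary-time correlations give good spectra for helium [7], but face an ill-posed problem. Variational and Lanczos methods accelerate the projection [8], and their recent versions give two-sided bounds when a threshold $E_c$ is supplied [9]. Their convergence theorems, however, refer to noiseless correlations. Two-level sampling [10] averages separately on both sides of a fixed configuration. It lowers the growth of the cost to $e^{\varepsilon t}$, so that $\delta^{-1-1/(1-x)}$ samples are needed. Other schemes reduce the noise through additional partition functions or trained transformations [11]. We know of no published estimator proved to reach $\delta^{-2}$ uniformly in the spectrum above $E_c$, nor of a lower bound that allows for branching.

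In the present work we show that the optimal cost is, up to logarithms,

$$
\delta^{-\max(2,\,1/\gamma)},\qquad \gamma=\frac2\pi\arccos x .\tag{1}
$$

Since $\gamma>1-x$, this improves on the RN and two-level exponents for every $0<x<1$. For $x<1/\sqrt2$ there are no logarithms, and the sign problem leaves no trace in the rate. The construction borrows the telescoping sum of multilevel Monte Carlo [12], together with randomized truncation and adaptive inner sampling [13]. Exponents like $\gamma$ are known in analytic continuation [14], and the Kontorovich-Lebedev kernel used below has been applied to Euclidean correlators [15]. Our contributions are the estimator, its cost bound and the matching lower bound. All results are analytical, and no simulation is reported.

Let $H$ be a Schrödinger operator with a positive normalized ground state $\Phi_0(\mathbf R)$ of energy $E_0$, and define

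$$
L=\Phi_0^{-1}(H-E_0)\,\Phi_0 .
$$

The kernel of $e^{-tL}$ is a transition probability with stationary density $\Phi_0^2$. Norms and scalar products refer to this density. A *move* is one of two operations:

- drawing a new configuration from $\Phi_0^2$, at cost 1;
- choosing any earlier configuration and propagating a copy of it with $e^{-tL}$, at cost $1+E_ct$.

Moves are ground-state problems with positive weights, of the kind treated by reptation and path integral ground-state methods [16]. For the second operation one pins an end of a long path and reads the configuration at time $t$. We take moves as exact and count only their cost. If each has an error $e$ in total variation, a coupling shows that failure probabilities increase by at most $e$ times the mean number of moves.

The excited trial state is $f\Phi_0$, with $f$ real. For helium, $f\propto\sum_i\cos(\mathbf q\cdot\mathbf r_i)$, with or without backflow. Its spectral measure $\mu$ is defined by

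$$
\langle f,e^{-tL}f\rangle=\int e^{-\omega t}\,d\mu(\omega),
$$

and is proportional to $S(q,\omega)\,d\omega$ for Feynman's choice. The energy $\varepsilon$ is the lowest point of its support. We assume that numbers $E_c>0$, $0<x<1$, $0<Z_0<1$ and $b\ge1$ are known such that

$$
\varepsilon\le xE_c,\qquad \mu(\{\varepsilon\})\ge Z_0,\qquad \|f\|_2\le1,\qquad \|f\|_p\le bp\quad(p\ge2).\tag{2}
$$

For the normalized Feynman function of $N$ atoms, the last condition always holds with $b^2=2N/S(q)$. If the density fluctuation has exponential tails uniformly in $N$, then $b$ is independent of $N$. We allow some weight between $\varepsilon$ and $E_c$, measured by

$$
\eta=\int_{\varepsilon<\omega<E_c}(\omega-\varepsilon)\,d\mu(\omega).
$$

From now on $E_c=1$ and $r=e^{-\pi\gamma/2}$. The letters $C$ and $c$ denote positive constants depending only on $x$ and $Z_0$.

As a first step, we replace the RN projector $e^{-t\omega}$ by the filter

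$$
P_n(\omega)=\frac{\sinh n\phi}{\sin\phi},\qquad \omega=\cos\phi,\qquad n=0,1,2,\dots\tag{3}
$$

For $\omega=\cosh y\ge1$ it equals $\sin ny/\sinh y$, so that $|P_n|\le n$. For $0\le E\le x$ and $n\ge1$ one has $P_n(E)\ge\sinh(n\pi\gamma/2)\ge r^{-n}/C_1$, with $C_1=2/(1-r^2)$. Moreover,

$$
0\le-\frac{d\ln P_n}{d\omega}=\frac{n\coth n\phi-\cot\phi}{\sin\phi}\le2n^2\qquad(0\le\omega\le1).\tag{4}
$$

This follows from $0\le\coth y-1/y\le y/3$, $\;0\le1/\phi-\cot\phi\le\phi/2$ and $\sin\phi\ge2\phi/\pi$.

The filter is a superposition of propagators [17],

$$
P_n(\omega)=\int_0^\infty w_n(t)\,e^{-\omega t}dt,\qquad w_n(t)=\frac{\sinh\pi n}{\pi}K_{in}(t),
$$

where $K_{in}(t)=\frac12\int_{-\infty}^\infty e^{-t\cosh s+ins}ds$. Shifting this contour by $i(\pi/2-1/n)$ gives $|K_{in}(t)|\le e^{1-\pi n/2}K_0(a_nt)$, with $a_n=\sin(1/n)\ge0.84/n$. Consider the probability density $\rho_n(t)=(2a_n/\pi)K_0(a_nt)$. Its mean is $2/(\pi a_n)\le n$, and

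$$
|w_n(t)/\rho_n(t)|\le n\,e^{\pi n/2}.\tag{5}
$$

To estimate $[P_n(L)e^{-sL}f](\mathbf R)$ without bias, one draws $t$ from $\rho_n$, propagates $\mathbf R$ for a time $t+s$, and multiplies the final value of $f$ by $w_n(t)/\rho_n(t)$.

The second step is to measure the norm of a small function $u$ from such noisy scores. Only the mean square of $u$ will be known to be small, and $u$ may be concentrated on rare configurations. The number of copies must therefore adapt to the configuration.

**Lemma.** *Let $\mathbf R$ be drawn from $\Phi_0^2$. Suppose that, given $\mathbf R$, one can generate independent replicas of a score $Y$ with conditional mean $u(\mathbf R)$, and that the unconditional moments obey $\|Y\|_p\le Wp$ for $p\ge2$. For each integer $m\ge1$ there is an unbiased estimator $Q$ of $\|u\|_2^2$ which uses at most $3(m+1)$ replicas on average and satisfies*

$$
\mathbb E\,Q^2\le C\,m^3W^2\left(\|u\|_2^2+m^3W^2\,2^{-m}\right).\tag{6}
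$$

*Proof.* Put $p=4m$ and $\theta_k=2e\,p^{3/2}W2^{-k/2}$, where $e$ is now Euler's number. Draw $\mathbf R$ and perform the following rounds, $k=0,1,\dots,m$.

1. Form the average $A_k$ of $2^k$ new replicas.
2. If $|A_k|>2\theta_k$ or $k=m$, form two more such averages $A_k'$ and $A_k''$, and return $Q=2^kA_k'A_k''$.
3. Otherwise toss a fair coin, and either return $Q=0$ or pass to the next round.

Round $k$ is reached with probability at most $2^{-k}$, which bounds the mean number of replicas.

Imagine all the averages drawn in advance, and let $\kappa$ be the first $k$ meeting the condition of step 2. The coins let the walker reach that round with probability $2^{-\kappa}$. Given $\mathbf R$, the primed averages are independent of each other and of $\kappa$. Hence

$$
\mathbb E\,Q=\|u\|_2^2,\qquad \mathbb E\,Q^2=\mathbb E\left[2^\kappa(A_\kappa'A_\kappa'')^2\right].
$$

Symmetrization at fixed $\mathbf R$, followed by the Khintchine and Minkowski inequalities, gives $\|A_k-u\|_p\le2\sqrt p\,2^{-k/2}\|Y\|_p\le\theta_k/e$. Call a realization good if $|u|\le\theta_0$ and, for each $k$, all three averages lie within $\theta_k$ of $u$. By Markov's inequality, the other realizations have probability at most $(3m+4)e^{-4m}$. By Hölder's inequality, they contribute to $\mathbb E\,Q^2$ at most

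$$
2^{m+1}(8W)^4(3m+4)^{1/2}e^{-2m}\le CW^42^{-m}.
$$

In a good realization $|u|\le5\theta_\kappa$, because $|u|\le3\theta_{\kappa-1}$ when $\kappa\ge1$. Also $\theta_\kappa<|u|$ unless $\kappa=m$. Since $2^\kappa\theta_\kappa^2=\theta_0^2$,

$$
2^\kappa(A_\kappa'A_\kappa'')^2\le6^4\theta_0^2\theta_\kappa^2\le6^4\theta_0^2\,(u^2+\theta_m^2).
$$

Taking the mean proves (6). ∎

The filter and the branching rule together give the first result.

**Theorem 1.** *Let $0<\delta,\alpha\le1/2$. Assume (2) and $\eta\le Z_0\delta/4$. There is an algorithm, reading only values of $f$, that finds $\varepsilon$ within $\delta$ with probability at least $1-\alpha$. Its mean cost is at most*

$$
C\,b^4\ln\frac1\alpha\times
\begin{cases}
\delta^{-2}, & x<1/\sqrt2,\\[2pt]
\delta^{-1/\gamma}\,[\ln(1/\delta)]^{12+2/\gamma}, & x\ge1/\sqrt2 .
\end{cases}\tag{7}
$$

*Proof.* We keep an interval $[E-2h,E+2h]$ containing $\varepsilon$, starting from $[0,x]$. When $2h\le\delta$ we return $E$. Otherwise we discard one outer quarter by the test described next. In every test $\delta/2<h\le1/4$, and so $\eta\le Z_0h/2$.

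Put $\hat P_\ell=P_\ell/P_\ell(E)$ for $\ell\ge1$, and $\hat P_0=0$. Then $|\hat P_\ell|\le C_1\ell r^\ell$ for $\omega\ge1$. Let $n\ge1$ be the smallest integer with $C_1^2n^2r^{2n}\le Z_0h/4$. This choice implies

$$
n\le C\ln(1/h),\qquad n^2h\le C,\qquad h\le C\ell^2r^{2\ell}\quad(1\le\ell\le n).\tag{8}
$$

The last inequality holds by minimality for $\ell<n$. It extends to $\ell=n$ at the price of a factor $r^{-2}$, and is trivial if $n=1$.

The test measures the sign of

$$
F=\int g\,\hat P_n^2\,d\mu,\qquad g(\omega)=1-e^{E-\omega}.
$$

If $\varepsilon\ge E+h$, the integrand is nonnegative on the support of $\mu$. Then (4) and (8) give

$$
F\ge Z_0\,\frac h2\,e^{-8n^2h}\ge ch .
$$

If $\varepsilon\le E-h$, then $g(\varepsilon)\le-h$ and $\hat P_n(\varepsilon)\ge1$. On $(\varepsilon,1)$ we have $g\le\omega-\varepsilon$ and $0<\hat P_n\le\hat P_n(\varepsilon)$. Therefore

$$
F\le\hat P_n(\varepsilon)^2(\eta-Z_0h)+\frac{Z_0h}4\le-\frac{Z_0h}4 .
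$$

We discard the lowest quarter if the estimate of $F$ is positive, and the highest quarter otherwise. An error smaller than $ch$ guarantees a correct decision. If $|\varepsilon-E|<h$, either decision is correct.

To estimate $F$ we write it as a telescoping sum,

$$
F=\frac14\sum_{\ell=1}^n\left(\|u_\ell^+\|_2^2-\|u_\ell^-\|_2^2\right),\qquad
u_\ell^\pm=\left[\hat P_\ell-\hat P_{\ell-1}\pm g\,(\hat P_\ell+\hat P_{\ell-1})\right](L)\,f .\tag{9}
$$

The functions $u_\ell^\pm$ are small because the excitation itself almost cancels in them. Indeed, on $[\varepsilon,1)$, Eqs. (4) and (8) give $\hat P_\ell\le C$ and $|\hat P_\ell-1|\le C\ell^2|\omega-E|$, while $|g|\le C|\omega-E|$. For $\ell\ge2$ the bracket in (9) is thus bounded by $C\ell^2|\omega-E|$ below the threshold, and by $C\ell r^\ell$ above it. Furthermore,

$$
\int_{[\varepsilon,1)}(\omega-E)^2d\mu\le2\eta+8h^2\le3h .
$$

Using (8) again, we obtain

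$$
\|u_\ell^\pm\|_2^2\le C(\ell^4h+\ell^2r^{2\ell})\le C\ell^6r^{2\ell}.\tag{10}
$$

The final bound also holds for $\ell=1$, where the bracket is bounded by a constant.

Each $u_\ell^\pm$ is a combination of the functions $P_j(L)e^{-sL}f$ with $j\in\{\ell-1,\ell\}$ and $s\in\{0,1\}$, with coefficients at most $Cr^\ell$ in modulus. By (2), (5) and stationarity, it has a score of mean cost at most $C\ell$ that satisfies the hypothesis of the Lemma with

$$
W=Cb\,\ell\,e^{\pi\ell/2}r^\ell .
$$

Apply the Lemma with $m=5\ell$. Since $2^5>e^\pi$, the second term in the parentheses of (6) is at most $Cb^2r^{2\ell}$. One sample of $Q$ then has mean cost at most $C\ell^2$, and

$$
\mathbb E\,Q^2\le Cb^4\ell^{11}e^{\pi\ell}r^{4\ell}=Cb^4\ell^{11}e^{\pi(1-2\gamma)\ell}.\tag{11}
$$

For $\gamma>1/2$ this bound decays exponentially with the length of the projection.

For each term of (9), average $\lceil\Lambda b^4\ell^{13}e^{\pi(1-2\gamma)\ell}h^{-2}\rceil$ independent samples. The estimate of $F$ is unbiased, with variance at most $(Ch^2/\Lambda)\sum_\ell\ell^{-2}$. For a large enough constant $\Lambda$, Chebyshev's inequality makes the decision correct with probability at least $3/4$. The mean cost of the test is at most

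$$
Cn^3+Cb^4h^{-2}\sum_{\ell=1}^n\ell^{15}e^{\pi(1-2\gamma)\ell}.\tag{12}
$$

If $x<1/\sqrt2$, then $\gamma>1/2$ and (12) is at most $Cb^4h^{-2}$. Otherwise we use $e^{\pi\gamma n}=r^{-2n}\le Cn^2/h$, from (8), and (12) is at most $Cb^4h^{-1/\gamma}n^{12+2/\gamma}$.

Finally, number the stages $j=1,2,\dots$ backwards from the last one. At stage $j$ take the majority of $O(j+\ln(1/\alpha))$ repetitions of the test, so that it fails with probability at most $\alpha2^{-j}$. Since $h$ grows by a factor $4/3$ from stage $j$ to stage $j+1$, the sum of the costs is bounded by (7). ∎

It is natural to ask whether a better use of branching could lower these exponents. We call an algorithm *admissible* if all it learns about a configuration is the value of $f$ and of $Lf$, and hence the local excitation energy $Lf/f$. It may use all its earlier readings to choose which configuration to copy and how far to propagate it. Any rule for killing, splitting, resampling or weighting based on these readings is allowed, as is any analysis of the data. We require only a smallest time step $\tau_0>0$, which may depend on $\delta$. The algorithm of Theorem 1 meets this requirement at an arbitrarily small increase of its failure probability.

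**Theorem 2.** *Let $\delta$ be sufficiently small, depending on $x$ and $Z_0$. Suppose that an admissible algorithm finds $\varepsilon$ within $\delta$, with probability at least $3/4$, for every system satisfying (2) with $b=1$ and $\eta=0$. Then, for some such system, its mean number of moves is at least*

$$
c\,\max\left\{\delta^{-2},\ \delta^{-1/\gamma}\,[\ln(1/\delta)]^{-3/2}\right\}.\tag{13}
$$

*Proof.* We use the two-point method [18]. Suppose that the mean number of moves never exceeds $\bar M$. Stopping or padding the run at $M=\lceil12\bar M\rceil$ moves leaves a success probability of at least $2/3$. For two systems whose energies differ by more than $2\delta$, the laws of the run must then be at total variation distance $d_{TV}\ge1/3$. Our bounds on $d_{TV}$ will be uniform over algorithms, so their internal random numbers may be fixed.

We begin by reducing the readings to a noisy value of $f$. An oscillator of frequency $\omega$ has $L=\omega(-\partial_\zeta^2+\zeta\partial_\zeta)$. Its coordinate is standard normal and obeys $L\zeta=\omega\zeta$. A move multiplies $\zeta$ by $e^{-\omega t}$ and adds a normal variable of variance $1-e^{-2\omega t}$.

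Put $\beta=(1-Z_0)/4$, and take a system with a trial function $f_0$ such that $\|f_0\|_2^2\le1-2\beta$. It will be either a particle on a ring or a finite set of oscillators. Adjoin two oscillators of frequencies $\Omega$ and $2\Omega$, and set

$$
f=f_0+\sqrt\beta\,(\zeta+\zeta'),\qquad Lf/\Omega=Lf_0/\Omega+\sqrt\beta\,(\zeta+2\zeta').
$$

In both cases $f$ will satisfy the moment conditions in (2) with $b=1$.

Whatever the algorithm does, each oscillator coordinate is bounded by a sum of $M$ moduli of standard normal variables. Let $\Omega\to\infty$ at fixed $M$ and $\tau_0$. The term $Lf_0/\Omega$ then tends to zero, and the values of $\zeta,\zeta'$ become independent at different moves. At each move the conditional law of the two readings is a Gaussian with a nondegenerate limit. The convergence thus holds in total variation, uniformly over algorithms.

In this limit, subtracting $3/5$ of the second reading from the first leaves

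$$
y_k=f_0(\mathbf R_k)+\sqrt v\,\xi_k,\qquad v=\beta/5,\tag{14}
$$

with independent standard normal $\xi_k$. The second reading is an independent random number. It therefore suffices to bound $d_{TV}$ for the readings (14).

For the first bound in (13), take a ring with $L=-\varepsilon\,\partial_\chi^2$ and $f_0=\sqrt{2Z_0}\cos\chi$. Compare $\varepsilon=x$ with $\varepsilon=x-3\delta$. A move has a normal increment of variance $2\varepsilon t$, so the relative entropy per move is at most $C\delta^2$ for every $t$. The chain rule and Pinsker's inequality give $d_{TV}\le C\delta\sqrt M$. Hence $M\ge c\delta^{-2}$.

For the second bound we construct two spectra with almost equal correlation functions. For a large integer $n$, put

$$
\Delta=\frac{\beta(1-x)\,r^n}{(Z_0+\beta/2)(1+x)},\qquad
G(z)=\frac{\beta(1-x)\,e^{-n\arccos z}}{(z-x)(z-x+\Delta)(z+1)},
$$

$$
D(t)=\frac1{2\pi i}\int_{{\rm Re}\,z=1/n}e^{-zt}G(z)\,dz\qquad(t\ge0).\tag{15}
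$$

The principal branch of $\arccos z$ is analytic in the right half-plane cut along $[1,\infty)$, and its real part is nonnegative. Closing the contour to the right gives

$$
D(t)=Z'e^{-(x-\Delta)t}-Z\,e^{-xt}+\int_1^\infty\sigma(\omega)e^{-\omega t}d\omega .
$$

Here $Z=Z_0+\beta/2$, and $Z'=Z[1+O(n\Delta)]$ lies in $[Z_0,Z_0+\beta]$ for large $n$. The density $\sigma$ is real, with $|\sigma|\le|G(\omega+i0)|/\pi$, so that $\int|\sigma|\le\beta$. Let $\sigma_\pm$ be its positive and negative parts, and define

$$
d\mu_0=[Z\,\delta(\omega-x)+\sigma_-]\,d\omega,\qquad
d\mu_1=[Z'\,\delta(\omega-x+\Delta)+\sigma_+]\,d\omega .
$$

Both measures are positive and have mass at most $1-2\beta$. Their Laplace transforms differ by $D$. On the contour, ${\rm Re}\arccos z\ge\arccos(1/n)\ge\pi/2-\pi/(2n)$, and hence

$$
\lambda\equiv\int_{{\rm Re}\,z=1/n}(1+2n|z|)\,|G(z)|\,|dz|\le Cn\,e^{-\pi n/2}.\tag{16}
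$$

The moves form a genealogical forest. Let $d_{jk}$ be the total propagation time along the path joining configurations $j$ and $k$, with $d_{jk}=\infty$ for different trees. A finitely supported measure with weights $m_i$ at frequencies $\omega_i$ is realized by $f_0=\sum_i\sqrt{m_i}\,\zeta_i$. On a fixed forest its readings (14) are centered Gaussian variables with covariance

$$
\Sigma_{jk}=\int e^{-\omega d_{jk}}d\mu(\omega)+v\,\delta_{jk}.\tag{17}
$$

For a general measure we use the Gaussian model with this covariance.

When the forest is grown adaptively, the position of move $k$ is a function of $y_1,\dots,y_{k-1}$. Multiplying the successive conditional laws shows two facts. The density of $y$ is the Gaussian density with covariance (17), evaluated for the forest determined by $y$. The conditional law of $\xi$ given $y$ is also the one for that fixed forest.

The eigenvalues of $\Sigma$ lie in $[v,M+v]$. The Laplace transforms of $\mu_0$ and $\mu_1$ can be approximated uniformly by replacing $\sigma_\pm$ with finitely many atoms in $[1,\infty)$. By dominated convergence, this changes the laws of $y$ arbitrarily little, uniformly over algorithms. We may thus work with $\mu_0$ and $\mu_1$ themselves, choosing afterwards the discretization and then $\Omega$.

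Let $\mathcal P_s(y)$ be the density for $\mu_s=(1-s)\mu_0+s\mu_1$. Gaussian conditioning gives

$$
\mathbb E_s[\xi\xi^T-I\,|\,y]=v\,(\Sigma^{-1}yy^T\Sigma^{-1}-\Sigma^{-1}).
$$

Since $\partial_s\Sigma_{jk}=D(d_{jk})$, it follows that $\partial_s\ln\mathcal P_s=\mathbb E_s[V|y]/(2v)$, where

$$
V=\sum_{k=1}^M\left[D(0)(\xi_k^2-1)+2\xi_kU_k\right],\qquad U_k=\sum_{j<k}D(d_{jk})\,\xi_j .
$$

Each $U_k$ is determined before $\xi_k$ is drawn, so the terms of $V$ are martingale differences. Therefore

$$
d_{TV}\le\frac1{4v}\sup_s\|V\|_2,\qquad \|V\|_2^2=2MD(0)^2+4\sum_k\|U_k\|_2^2 .\tag{18}
$$

The difficulty is that the position of $k$ may depend on the earlier $\xi_j$, so the terms of $U_k$ need not be orthogonal. We deal with this by summing along the ancestors of $k$. For $i<k$ and $z$ on the contour, put

$$
B_i(z)=\sum_j e^{-zd_{ij}}\xi_j ,
$$

where $j<k$ runs over $i$ and its descendants. In this sum the coefficient of $\xi_j$ has modulus at most 1 and is fixed before $\xi_j$ is drawn. The exponential martingale bound, applied to the real and imaginary parts, gives ${\rm Prob}(|B_i|>a)\le4e^{-a^2/4M}$. A union bound then yields

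$$
\mathbb E\max_{i<k}|B_i(z)|^2\le4M(1+\ln4M).\tag{19}
$$

Let $i_0,\dots,i_K$ be the ancestors of $k$, from the root to the parent. Let $t_\nu$ be the length of the move producing $i_\nu$, with $t_0=\infty$. Then

$$
\sum_{j<k}e^{-zd_{jk}}\xi_j=\sum_{\nu=0}^K e^{-zd_{i_\nu k}}\left(1-e^{-2zt_\nu}\right)B_{i_\nu}(z).\tag{20}
$$

To verify this, collect the coefficient of $\xi_j$ on the right. Passing from a common ancestor $i_\nu$ of $j$ and $k$ to its parent increases $d_{i_\nu k}+d_{i_\nu j}$ by $2t_\nu$. The sum therefore telescopes to the term of the last common ancestor, which is $e^{-zd_{jk}}$.

For $\nu\ge1$ we have $|1-e^{-2zt_\nu}|\le2|z|\int_0^{t_\nu}e^{-t/n}dt$, and the intervals $(d_{i_\nu k},d_{i_\nu k}+t_\nu)$ are disjoint. The moduli of the coefficients in (20) thus sum to at most $1+2n|z|$, for every forest. Equations (15), (16) and (19), with Minkowski's inequality, give $\|U_k\|_2\le C\lambda\sqrt{M\ln2M}$. Since $|D(0)|\le\lambda$, Eq. (18) becomes

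$$
d_{TV}\le C\,n\,e^{-\pi n/2}\,M\sqrt{\ln2M}.\tag{21}
$$

Choose the largest $n$ with $\Delta>2\delta$. Then $n\le C\ln(1/\delta)$ and $e^{\pi n/2}=r^{-n/\gamma}\ge c\delta^{-1/\gamma}$. The condition $d_{TV}\ge1/3$ now gives the second bound in (13). ∎

Theorem 2 is a worst-case statement over the class (2). It does not cover methods that use the coordinates in other ways, for instance to improve $f$ or to guide the walk, nor those that exploit further knowledge of the spectrum. Within its class, it shows that the cost $\delta^{-2}$ is unattainable for $x>1/\sqrt2$.

In Table I the exponents are evaluated for the three momenta tabulated in Ref. [4], for 108 atoms at the equilibrium density. The thresholds are physical estimates, obtained by neglecting the interaction between excitations, and are not part of the proofs. The softest phonon in that box has 7.0 K, and every other excitation has at least the roton energy, 8.6 K [3]. None of the three momenta is the sum of two of the smallest wave vectors, so we take $E_c=15.6$ K. At the maxon, the partner of the softest phonon would have more than 11 K, and the two-roton value of 17.2 K applies instead.

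Both the phonon and the roton fall in the regime of cost $\delta^{-2}$. This conclusion tolerates sizable errors in the threshold, since it requires only $E_c>9.9$ K for the phonon and $E_c>12.6$ K for the roton. At the maxon the RN exponent is reduced by a factor of four. Near the end of the branch, where $\varepsilon$ approaches twice the roton energy, $\gamma$ tends to zero and the exponent in Theorem 2 diverges. This is consistent with the lack of convergence found in Ref. [4] at the highest momenta.

In larger boxes, states with an additional soft phonon enter the interval between $\varepsilon$ and $E_c$. Theorem 1 then applies down to the accuracy $4\eta/Z_0$. Beyond that accuracy $E_c$ has to be lowered, and the cost rises accordingly.

In conclusion, we have determined the optimal cost exponent for extracting an excitation energy from branching ground-state walks. The empirical convergence test of the RN method is replaced by a proved error bound, and below $E_c/\sqrt2$ the cost has the same dependence on accuracy as a calculation with no sign problem. The result presupposes a ground-state sampler and the spectral information (2). Our constants are far from optimized, so the gain at present-day accuracies remains to be measured in a simulation. Since the proofs use no special property of bulk helium, they apply equally to isolated levels of droplets, impurities and trapped Bose gases.

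---

[1] L. D. Landau, J. Phys. USSR **5**, 71 (1941); **11**, 91 (1947).

[2] R. P. Feynman, Phys. Rev. **94**, 262 (1954); R. P. Feynman and M. Cohen, Phys. Rev. **102**, 1189 (1956).

[3] H. Godfrin *et al.*, Phys. Rev. B **103**, 104516 (2021).

[4] J. Boronat and J. Casulleras, preprint (July 1996); Europhys. Lett. **38**, 291 (1997).

[5] D. M. Ceperley and B. J. Alder, J. Chem. Phys. **81**, 5833 (1984).

[6] R. Assaraf, M. Caffarel, and A. Khelif, arXiv:cond-mat/0611264, Sec. II.

[7] M. Boninsegni and D. M. Ceperley, J. Low Temp. Phys. **104**, 339 (1996); E. Vitali, M. Rossi, L. Reatto, and D. E. Galli, Phys. Rev. B **82**, 174510 (2010); Y. Kora and M. Boninsegni, Phys. Rev. B **98**, 134509 (2018).

[8] D. M. Ceperley and B. Bernu, J. Chem. Phys. **89**, 6316 (1988); M. Caffarel, F. X. Gadea, and D. M. Ceperley, Europhys. Lett. **16**, 249 (1991).

[9] M. L. Wagman, arXiv:2406.20009; W. Detmold *et al.*, arXiv:2601.22272.

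[10] M. Lüscher and P. Weisz, JHEP **09** (2001) 010; H. B. Meyer, JHEP **01** (2003) 048; L. Barca *et al.*, arXiv:2406.12656. For the related blocking approach to the sign problem, see C. H. Mak, R. Egger, and H. Weber-Gottschick, Phys. Rev. Lett. **81**, 4533 (1998).

[11] M. Della Morte and L. Giusti, Comput. Phys. Commun. **180**, 819 (2009); R. Abbott *et al.*, arXiv:2603.02984.

[12] M. B. Giles, Oper. Res. **56**, 607 (2008).

[13] C.-H. Rhee and P. W. Glynn, Oper. Res. **63**, 1026 (2015); M. B. Giles and A.-L. Haji-Ali, arXiv:1802.05016; J. C. H. Lee and P. Valiant, in *Proceedings of SODA 2021*.

[14] Y. Grabovsky and N. Hovsepyan, arXiv:1812.05715; L. N. Trefethen, BIT Numer. Math. **60**, 901 (2020).

[15] L. Giusti, M. Saccardi, and D. Toniolo, arXiv:2606.28167.

[16] S. Baroni and S. Moroni, Phys. Rev. Lett. **82**, 4745 (1999); A. Sarsa, K. E. Schmidt, and W. R. Magro, J. Chem. Phys. **113**, 1366 (2000).

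[17] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, Sec. 6.611. The formula used is $\int_0^\infty e^{-t\cos\phi}K_\nu(t)\,dt=\pi\sin\nu\phi/(\sin\nu\pi\,\sin\phi)$, valid for $|{\rm Re}\,\nu|<1$ and ${\rm Re}\cos\phi>-1$.

[18] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, New York, 2009), Chap. 2.

**TABLE I.** Exponent $k$ of the cost $\delta^{-k}$, up to logarithms, for 108 atoms at the equilibrium density. The energies $\varepsilon$ are the experimental values quoted in Ref. [4], and $E_c$ is estimated as described in the text. The last three columns are $2/(1-x)$, $1+1/(1-x)$ and $\max(2,1/\gamma)$, evaluated at $x=\varepsilon/E_c$.

| $q$ (Å⁻¹) | $\varepsilon$ (K) | $E_c$ (K) | $x$ | RN | Two-level | Present |
|---|---|---|---|---|---|---|
| 0.369 | 7.0 | 15.6 | 0.45 | 3.6 | 2.8 | 2 |
| 1.106 | 13.8 | 17.2 | 0.80 | 10.1 | 6.1 | 2.5 |
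| 1.844 | 8.9 | 15.6 | 0.57 | 4.7 | 3.3 | 2 |
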